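# Rigorous Lower Bounds on the Number of States in 3D Spin Glasses with Broken Replica Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Gaussian Ising spin glass on the cubic lattice we prove an inequality relating the strength of replica symmetry breaking, the fluctuations of the box overlap and the entropy of the pure states. If replica symmetry is broken and overlap correlations relax as a power of the distance, a box of side $R$ distinguishes at least $\exp(R^c)$ pure states. We also prove that a Parisi structure with a continuum of overlaps forces an infinite correlation length.

---

Two theories compete to describe the cold phase of short range spin glasses. Replica symmetry breaking (RSB) predicts many pure states, organized in a tree [1]. The droplet theory allows a single pair [2].

Marinari, Parisi, Ruiz-Lorenzo and Ritort [3] found numerical support for RSB in three dimensions. They observed a broad overlap distribution, the mean field relation for its fluctuations, and a correlation function at zero overlap decaying as $x^{-1/2}$. They inferred that there are many states. Later simulations found similar power laws [4], whose interpretation is still disputed [5]. RSB has recently been proved for long range models, and locally in the limit of high dimension [6].

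Little has been proved about how many states RSB requires. A non-trivial mixed state is known to contain infinitely many [7], but no growth rate follows. Höller and Read defined the entropy of the states visible in a box and bounded it from above by the surface [8]. Read argued heuristically that it grows as a power of the side [9]. The infinite correlation length of the RSB phase is a prediction of replica field theory [10].

Our main result is a lower bound on this entropy, for the model simulated in [3] with no added perturbation. To our knowledge it is the first bound on the growth rate from below. It turns "many states" into stretched exponentially many. We do not prove that replica symmetry is broken in three dimensions, and we report no simulations.

The argument has three steps. We first apply Gaussian integration by parts to the information that a box carries about its pure state. We then convert the resulting inequality into a count of states. Finally we assume the full Parisi structure and show that each resolved level of the tree carries a fixed amount of information. The surface bound then limits how fast correlations can decay.

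The model is $H=-\sum_e J_es_e$ on $\mathbb Z^d$, $d\ge2$, where $s_e=\sigma_x\sigma_y$ for the nearest neighbor link $e=\{x,y\}$. The $J_e$ are independent standard Gaussians, and $T=1/\beta$ is positive and finite.

We describe the infinite system by a metastate [11,7]. This is a translation invariant joint law of $J$ and of a Gibbs state $\Gamma$ for $J$, with the following property. For a finite set $\mathcal L$ of links, let $\Gamma^0$ be $\Gamma$ reweighted by $\exp(-\beta\sum_{e\in\mathcal L}J_es_e)$. Then $\Gamma^0$ and the couplings outside $\mathcal L$ are jointly independent of the couplings in $\mathcal L$. Every subsequential limit of periodic systems has this property, because in finite volume $\Gamma^0$ does not contain those couplings.

Replicas $\sigma=\sigma^1,\sigma^2,\dots$ are drawn independently from $\Gamma$. The symbol $\mathbb E$ averages over everything, and $\rho=\mathbb E[\Gamma\mid J]$. The pure state $\alpha$ of $\sigma$ is the limit of the Gibbs distributions in growing cubes with boundary condition $\sigma$. Under any Gibbs state it is almost surely the conditional law of $\sigma$ given the tail $\sigma$-field [12].

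For even $R$ let $B=[-R/2,R/2]^d$ and $\Lambda=[-R/2,R/2)^d$. Let $\mathcal L$ consist of the $N=dR^d$ links leaving the sites of $\Lambda$ in the positive directions. Let $q^{ab}_x$ be the mean of $s^a_es^b_e$ over the $d$ such links at $x$. The box link overlap is
$$Q^R_{ab}=R^{-d}\sum_{x\in\Lambda}q_x^{ab}.$$
By the ergodic theorem it converges in $L^2$ to a global overlap $Q_{ab}$.

Three quantities enter our inequality. The first is the entropy of states of [8], the mutual information between $\alpha$ and the spins $\sigma_B$ at given $J$:
$$K(R)=\mathbb E\,\ell,\qquad \ell=\log\frac{\alpha(\sigma_B)}{\rho(\sigma_B)}.$$
Given the spins on the surface of $B$, the interior is independent of $\alpha$. Hence [8]
$$K(R)\le 2d(R+1)^{d-1}\log2. \tag{1}$$

The second measures RSB. With $m_e=\alpha(s_e)$,
$$\Delta=\frac1N\sum_{e\in\mathcal L}\mathbb E\,[m_e-\Gamma(s_e)]^2=\frac1N\sum_{e\in\mathcal L}\mathbb E\,m_e^2-\mathbb E\,Q_{12}.$$
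It does not depend on $R$. It is the self-overlap of a pure state minus the quantity called $C(1)$ in [3]. If $\Delta=0$, all pure states of $\Gamma$ have the same $m_e$. Since a product of two pure states has a trivial tail [12], $Q_{12}$ is then constant given $(J,\Gamma)$. A non-trivial link overlap distribution within $\Gamma$ therefore implies $\Delta>0$.

The third is the fluctuation of the box overlap,
$$v(R)=\mathbb E\,(Q^R_{12}-Q_{12})^2=R^{-2d}\sum_{x,y\in\Lambda}\Big(\mathbb E[q_x^{12}q_y^{12}]-\mathbb E\,Q_{12}^2\Big).$$
It involves only the ordinary link correlation function and its plateau. We set $\eta(R)=[v(R)+2T^2/N]^{1/2}$, which tends to zero.

**Theorem 1.** *For every metastate, temperature and $R$,*
$$\Delta^2\le 8\,\eta(R)\,[K(R)+1],\qquad \operatorname{Var}\ell\ge\frac{\Delta^2}{\eta(R)^2}. \tag{2}$$
*Suppose also that $\Delta>0$ and $0<\epsilon<1/2$, and let $A_R\to\infty$ with $A_R\,\eta(R)\to0$. With probability tending to one over $J$, there are*
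$$M\ge\frac{\epsilon\Delta}{10}\,e^{A_R} \tag{3}$$
*pure states $\alpha_1,\dots,\alpha_M$ and disjoint sets $U_1,\dots,U_M$ of configurations of $B$ such that $\alpha_i(U_i)\ge1-\epsilon$.*

Suppose that $\Delta>0$ and that the link correlation reaches its plateau as $|x|^{-\theta}$ with $\theta<d$. Then $K(R)\ge cR^{\theta/2}$, and for every $\gamma<\theta/2$ the box distinguishes more than $\exp(R^\gamma)$ states. Geometry alone would give far less, since $R^\theta$ orthogonal states already produce overlap fluctuations with variance $R^{-\theta}$.

The proof starts from Gaussian integration by parts, as in [13]. Its use to bound an exponent is in the spirit of [14]. Define
$$h=\frac1N\sum_{e\in\mathcal L}J_es_e,\qquad \bar Q^R=\mathbb E[Q^R_{12}\mid J,\sigma],\qquad X=h-\beta(1-\bar Q^R),$$
and let $D=N^{-1}\sum_{e\in\mathcal L}s_e\,\partial/\partial J_e$, acting at fixed $\sigma$.

Write $\Gamma(f)=\Gamma^0(fe^{\beta Nh})/\Gamma^0(e^{\beta Nh})$, where $\Gamma^0$ is independent of the couplings in $\mathcal L$. Let $f(J,\sigma)$ have finite moments and bounded continuous derivatives in these couplings. Then
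$$\mathbb E[J_es_ef]=\mathbb E[s_e\,\partial_ef]+\beta\,\mathbb E[f\,(1-s_e^1s_e^2)].$$
Averaging over $e$ gives the case $u=1$ of
$$\mathbb E[u\,f\,X]=\mathbb E[u\,Df]. \tag{4}$$

The identity holds for any bounded translation invariant $u(J,\sigma)$. To see this, approximate $u$ in $L^2$ by a bounded function of finitely many variables, and translate that function far from $B$. The error is unchanged and $D$ annihilates the translate, so (4) follows in the limit. For $u=f=1$ we recover the relation between the energy and $C(1)$ used in [3]. Thus $X$ measures the violation of that relation in one box and one configuration.

We first bound $X$. The function $\bar Q=\mathbb E[Q_{12}\mid J,\sigma]$ is translation invariant. Split $X=X_1+X_2$, with
$$X_1=h-\beta(1-\bar Q),\qquad X_2=\beta(\bar Q^R-\bar Q).$$
Since $Dh=1/N$, (4) gives $\mathbb E[X_1X]=1/N$. Jensen's inequality gives $\mathbb EX_2^2\le\beta^2v$. Therefore
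$$\mathbb EX^2=\frac1N+\mathbb E[X_2X]\le\frac1N+\frac{\beta^2v}{2}+\frac12\,\mathbb EX^2,$$
that is,
$$\mathbb EX^2\le\beta^2\eta^2. \tag{5}$$

Next we differentiate $\ell$. At fixed $\sigma$, a change of the couplings in $\mathcal L$ multiplies $\alpha$ by the corresponding Boltzmann factor, up to normalization. The same happens to $\Gamma$ at fixed $\Gamma^0$. Hence
$$\partial_e\log\alpha(\sigma_B)=\beta(s_e-m_e),\qquad
\partial_e\log\rho(\sigma_B)=\beta\big(s_e-\mathbb E[\Gamma(s_e)\mid J,\sigma_B]\big).$$
It follows that
$$D\ell=-\beta W,\qquad W=\frac1N\sum_{e\in\mathcal L}s_em_e-\mathbb E[Q_{12}^R\mid J,\sigma_B].$$
Here $|W|\le2$ and $\mathbb EW=\Delta$.

Take $f=\ell-K$ and $u=1$ in (4). The Cauchy–Schwarz inequality and (5) give the second inequality in (2).

Now take for $f$ smooth approximations of $\ell$ truncated at $\pm A$. For $0\le u\le1$ we obtain
$$\mathbb E\big[u\,W\,\mathbf 1\{|\ell|\le A\}\big]\le A\eta. \tag{6}$$
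The negative part of $\ell$ is small. Indeed $\mathbb Ee^{-\ell}=1$, and $\ell_-\le e^{-\ell-1}$, so
$$\mathbb P(\ell<-A)\le e^{-A},\qquad \mathbb E|\ell|\le K+2/e<K+1.$$
With $u=1$, (6) and Markov's inequality give
$$\Delta\le A\eta+\frac{2(K+1)}{A}.$$
Minimizing over $A$ proves the first inequality in (2).

To count states we need $\ell$ to be large with high probability. By the ergodic and martingale convergence theorems, $W$ converges in $L^1$ to a translation invariant $W_\infty\le2$ of mean $\Delta$. The event $\mathcal A=\{W_\infty\ge\Delta/2\}$ therefore has probability at least $\Delta/4$. Taking $u=\mathbf 1_{\mathcal A}$ in (6), we find
$$\frac\Delta2\,\mathbb P(\mathcal A,\ \ell\le A_R)\le A_R\eta+\mathbb E|W-W_\infty|+e^{-A_R}\longrightarrow0. \tag{7}$$

Let $S_\alpha$ be the set of configurations $\tau$ of $B$ with $\alpha(\tau)>e^{A_R}\rho(\tau)$, so that $\rho(S_\alpha)\le e^{-A_R}$. Call $\alpha$ good if $\alpha(S_\alpha)\ge1-\epsilon/2$.

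The approximation used for (4) shows that $\mathcal A$ is, up to a null set, a tail event. It is therefore determined by $(J,\alpha)$. By (7), the probability that $\mathcal A$ occurs and $\alpha$ is not good tends to zero. Moreover $\mathbb P(\mathcal A\mid J)$ is constant, because the couplings are ergodic. So, with probability tending to one over $J$, the good states have weight at least $\Delta/5$ in $\rho$.

We finish with Feinstein's coding argument [15]. Choose a maximal family of good states $\alpha_i$ with disjoint sets $U_i\subset S_{\alpha_i}$ such that $\alpha_i(U_i)\ge1-\epsilon$. Let $U=\bigcup_iU_i$. Every good $\alpha$ has $\alpha(U)>\epsilon/2$, since otherwise $\alpha$ and $S_\alpha\setminus U$ could be added to the family. Hence
$$\frac{\epsilon\Delta}{10}\le\rho(U)\le Me^{-A_R}.$$
This is (3), and Theorem 1 is proved.

Theorem 1 does not decide between the two theories: in the droplet theory $\Delta=0$ and (2) is empty. Its exponent $\theta$ refers to links, while [3] measured spin correlations at zero overlap. If both exponents were $1/2$, the bound would be $K\ge cR^{1/4}$. The heuristic argument of [9] suggests the larger growth $R^\theta$, which Theorem 1 gives only for the variance of $\ell$.

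So far we have assumed neither ultrametricity nor a continuum of overlaps. We now add both, and ask whether they force the slow decay of correlations seen in [3].

Let $\mu$ be the law of $Q_{12}$. We say that the metastate has the *Parisi structure* if it satisfies the Ghirlanda–Guerra identities [13] in the following form. For every $p$, conditionally on $J,\sigma^1,\dots,\sigma^p$, the overlap $Q_{1,p+1}$ has the law
$$\frac1p\Big(\mu+\sum_{b=2}^p\delta_{Q_{1b}}\Big). \tag{8}$$
This is a hypothesis. It implies, for link overlaps, the relation with coefficients $2/3$ and $1/3$ tested in [3]. By Panchenko's theorem [16] it also implies ultrametricity: $Q_{12}\ge\min(Q_{13},Q_{23})$ almost surely.

Consider the connected correlations at fixed global overlaps,
$$G_3(z)=\mathbb E[q_0^{12}q_z^{13}\mid\mathbf Q]-Q_{12}Q_{13},\qquad
G_4(z)=\mathbb E[q_0^{12}q_z^{34}\mid\mathbf Q]-Q_{12}Q_{34},$$
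where $\mathbf Q$ is the overlap matrix of the three or four replicas involved.

**Theorem 2.** *Assume the Parisi structure, and that the support of $\mu$ contains an interval. The following bounds need only hold when all entries of $\mathbf Q$ lie in that interval.*

*(a) If $|G_3|,|G_4|\le C(1+|z|)^{-\theta}$ with $\theta>d$, then $K(R)\ge cR^{\theta d/(\theta+d)}$ for large $R$. Consequently $\theta\le d(d-1)$, and exponential decay is impossible.*

*(b) If $G_3$ and $G_4$ are Lipschitz functions of $\mathbf Q$, in the maximum norm, with constant $C(1+|z|)^{-\theta}$ and $0<\theta<d$, then $K(R)\ge cR^{\theta}$ for large $R$. Consequently $\theta\le d-1$.*

The bounds on $\theta$ follow from the bounds on $K$ and (1). Part (b) has the form of Read's heuristic relation [9], although its exponent is that of the Lipschitz constant.

The proof reveals the ancestors of $\sigma$ one level at a time, using hierarchical exchangeability as in [17]. Fix $\varepsilon=1/200$ and a small $\delta$. Inside the interval choose windows
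$$I_k=(l_k,r_k],\qquad l_k=l_0+k\delta,\qquad r_k=l_k+\varepsilon\delta,\qquad k=0,\dots,n,$$
with $n\ge c/\delta$. Give $\sigma$ the level $n+1$, and attach to it an infinite group of replicas of each level $k\le n$. For a finite family $F$, let $\Omega_F$ be the event that any two members have their overlap in the window indexed by the lower of their two levels.

We first show that we can condition on all these events at once. Let $F$ contain $\sigma$ and have $p$ members, $j$ of them of level $k$. Add a replica $a$ of level $k$. By (8), the conditional probability that $Q_{ab}>w$ is
$$\frac{p_b(w)-\Phi(w)}{p}.$$
Here $\Phi$ is the distribution function of $\mu$, and $p_b(w)$ counts $b$ together with the members of $F$ whose overlap with $b$ exceeds $w$.

On $\Omega_F$, ultrametricity shows that $a$ fits the pattern exactly when $Q_{a\sigma}>l_k$ and $Q_{ab}\le r_k$ for all $b$ of level at least $k$. These members $b$ form one cluster at threshold $l_k$, and $j+1$ clusters at threshold $r_k$. The events that $a$ joins one of the smaller clusters are disjoint, and each implies $Q_{a\sigma}>l_k$. Subtracting, the probability that $a$ fits is
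$$\frac{(j+1)\Phi(r_k)-\Phi(l_k)}{p}>0.$$

This number depends neither on the couplings nor on the spins. The laws conditioned on the events $\Omega_F$ are therefore consistent. They define a translation invariant law of the infinite family, with expectation $\tilde{\mathbb E}$, under which $(J,\sigma)$ keeps its original distribution.

This law has two symmetries. The members of one group can be permuted with everything else fixed. Once the groups above $k$ are discarded, $\sigma$ can also be permuted with the members of group $k$. In particular every finite family, with or without $\sigma$, has the original law conditioned on its own pattern.

Let $\Theta_k$ be the limiting empirical measure of group $k$. Set aside one member $\sigma'_k$ of each group, and let $\mathcal F_k$ be generated by $J$ and the remaining members of groups $0,\dots,k$. De Finetti's theorem and the two symmetries give three facts:

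- The law of $\sigma$ given $\mathcal F_k$ is $\Theta_k$.
- The law of $\sigma'_k$ given $\mathcal F_{k+1}$ is also $\Theta_k$.
- Given $J$, $\sigma$ and all the $\Theta_k$, the members of the groups are independent, with laws $\Theta_k$.

No event $\Omega_F$ is affected by changing finitely many spins of $\sigma$. So each $\Theta_k$ is a Gibbs state, hence a mixture of pure states. Concavity of the Shannon entropy $\mathsf H$ then gives $\mathsf H(\sigma_B\mid\mathcal F_n)\ge \mathsf H(\sigma_B\mid J,\alpha)$. By the chain rule for mutual information,
$$K(R)\ge\sum_{k=0}^{n-1}I(\sigma_B;\mathcal F_{k+1}\mid\mathcal F_k). \tag{9}$$

It remains to bound each term from below. Fix $k$ and put $\xi_e=\Theta_{k+1}(s_e)-\Theta_k(s_e)$, a martingale increment. Averaged over the $d$ directions, $\tilde{\mathbb E}\,\Theta_k(s_e)^2$ is the mean overlap of two members of group $k$, so it lies in $I_k$. The same average of $\tilde{\mathbb E}\,\xi_e^2$ thus lies between $(1-\varepsilon)\delta$ and $(1+\varepsilon)\delta$.

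For a configuration $\tau$, let $t_x(\tau)$ be the mean of $\xi_e[s_e(\tau)-\Theta_k(s_e)]$ over the $d$ links at $x$. Put $t=R^{-d}\sum_{x\in\Lambda}t_x$. Then
$$\tilde{\mathbb E}\,t(\sigma)\ge(1-\varepsilon)\delta,\qquad \tilde{\mathbb E}\,t_x(\tau)^2\le5\delta\quad\text{for }\tau=\sigma,\ \sigma_k'.$$

To compute $\tilde{\mathbb E}[t_xt_y]$, replace each $\Theta$ by a fresh member of its group. Then $t_x$ becomes
$$q_x^{a\tau}-q_x^{b\tau}-q_x^{ab'}+q_x^{bb'},$$
with $a$ in group $k+1$ and $b,b'$ in group $k$. We do the same for $t_y$ with three other members. The corresponding combination of global overlaps has modulus at most $\lambda$, where
$$\lambda=(1+2\varepsilon)\delta\ \text{ for }\tau=\sigma,\qquad \lambda=2\varepsilon\delta\ \text{ for }\tau=\sigma'_k.$$

Hence $\tilde{\mathbb E}[t_xt_y]$ is at most $\lambda^2$ plus a signed sum of sixteen averages of connected functions. Four are of type $G_3$ and twelve are of type $G_4$. Within each type the signs add to zero, and all the overlaps lie in $I_k\cup I_{k+1}$.

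In case (a) we combine the decay of $G_3$ and $G_4$ with $\tilde{\mathbb E}[t_xt_y]\le5\delta$:
$$\tilde{\mathbb E}\,t^2-\lambda^2\le R^{-d}\sum_z\min\{5\delta,\ 16C(1+|z|)^{-\theta}\}\le C'R^{-d}\delta^{1-d/\theta}.$$
In case (b) we pair terms of the same type and opposite sign. Their arguments differ by at most $2\delta$, so
$$\tilde{\mathbb E}\,t^2-\lambda^2\le R^{-d}\sum_{\|z\|_\infty\le R}16\,C\delta\,(1+|z|)^{-\theta}\le C'\delta R^{-\theta}.$$

Choose $\delta=C''R^{-\theta d/(\theta+d)}$ in case (a) and $\delta=C''R^{-\theta}$ in case (b), with $C''$ so large that the right side is at most $\varepsilon\delta^2$. Then
$$\operatorname{Var}t(\sigma)\le8\varepsilon\delta^2,\qquad \tilde{\mathbb E}\,t(\sigma_k')^2\le2\varepsilon\delta^2.$$
By Chebyshev's inequality, $t>\delta/2$ has probability above $4/5$ for $\sigma$ and below $1/5$ for $\sigma'_k$.

This test uses only $\mathcal F_{k+1}$ and the spins in $B$. The restrictions of $\Theta_{k+1}$ and $\Theta_k$ to $B$ are therefore at mean total variation distance at least $3/5$. By the inequalities of Pinsker and Jensen, each term of (9) is at least $2(3/5)^2>1/2$. Thus $K(R)\ge n/2\ge c/(2\delta)$, which proves Theorem 2.

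This second proof uses neither the Gaussian law nor the form of the overlap. It applies unchanged to the spin overlap, in any translation invariant ensemble of Gibbs states where that overlap obeys (8).

In summary, two parts of the picture supported numerically in [3] now follow rigorously from the others. Broken replica symmetry and power law clustering require stretched exponentially many distinguishable states. A Parisi tree with a continuum of levels excludes a finite correlation length. In three dimensions its correlations cannot decay faster than $|z|^{-6}$, nor their Lipschitz constants in the overlap faster than $|z|^{-2}$, in the sense of the exponents of Theorem 2. Whether $\Delta>0$ on the cubic lattice remains open.

---

[1] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

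[3] E. Marinari, G. Parisi, J. J. Ruiz-Lorenzo and F. Ritort, Phys. Rev. Lett. **76**, 843 (1996).

[4] R. Álvarez Baños et al., J. Stat. Mech. (2010) P06026; A. Billoire et al., arXiv:1704.01390.

[5] M. A. Moore, arXiv:2103.02973.

[6] *Replica symmetry breaking in long-range spin glasses*, arXiv:2612.47081; *The local overlap law for the Edwards–Anderson model in high dimension*, arXiv:2612.47098.

[7] C. M. Newman, N. Read and D. L. Stein, arXiv:2204.10345, and references there; N. Read, arXiv:2406.13071.

[8] J. Höller and N. Read, arXiv:1909.03284; N. Read, arXiv:2108.11849.

[9] N. Read, Phys. Rev. E **90**, 032142 (2014).

[10] C. De Dominicis and I. Kondor, Phys. Rev. B **27**, 606 (1983); A. Vijay, J. Kim and J. Y. Lee, arXiv:2610.12441.

[11] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[12] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 7.

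[13] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998). For perturbed short range models see P. Contucci, E. Mingione and S. Starr, J. Stat. Phys. **151**, 809 (2013).

[14] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[15] A. Feinstein, IRE Trans. Inf. Theory **4**, 2 (1954).

[16] D. Panchenko, Ann. Math. **177**, 383 (2013).

[17] D. Panchenko, Probab. Theory Relat. Fields **161**, 561 (2015).
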